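\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\BC}{\Rn\setminus B}
\newcommand{\ep}{\varepsilon}

\title{\bf Estimates for the maximal singular integral in terms of the singular integral: kernels of finite smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a singular integral with even kernel $\Omega(x)/|x|^n$. For $\Omega\in C^\infty$, Mateu, Orobitg and Verdera proved that the inequalities $T^\star f\le C\,M(Tf)$ and $\|T^\star f\|_2\le C\|Tf\|_2$ are both equivalent to a divisibility condition on the spherical harmonics of $\Omega$. They asked whether this remains true for $\Omega\in C^k$, for some $k$. We show that it does in the plane, where the least such $k$ is $2$, and that no $k$ works if $n\ge3$. The smoothness required is governed by the largest order of vanishing $\nu$, on the unit sphere, of the first spherical harmonic of $\Omega$. The divisibility condition is necessary without any smoothness. It gives the $L^2$ estimate if $\Omega\in C^s$ with $s>\nu-1$, and the pointwise estimate if $\Omega\in H^s$ with $s>\nu+\frac{n-1}2$. For all $n\ge3$ and $\nu\ge2$ both statements fail at the endpoint.
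\end{abstract}

\section{Introduction}

Let $\Sp$ be the unit sphere of $\Rn$, $n\ge2$, and let $\Omega\in L^2(\Sp)$ be real, even, not identically zero and of integral zero. Set $K(x)=\Omega(x/|x|)/|x|^n$ and
$$
T^\delta f(x)=\int_{|y|>\delta}f(x-y)K(y)\,dy,\qquad Tf=\lim_{\delta\to0}T^\delta f,\qquad T^\star f=\sup_{\delta>0}|T^\delta f|.
$$
We are interested in bounds for $T^\star f$ in which $f$ enters only through $Tf$.

Expand $\Omega=\sum_jP_j$, where $P_j$ is a homogeneous harmonic polynomial of even degree $j$. Throughout, $P=P_d$ is the first non-zero term. The Fourier multiplier of $T$ is homogeneous of degree $0$, and on $\Sp$ it is the continuous function
\begin{equation}\label{m}
m=\sum_j\gamma_jP_j,\qquad \gamma_j=(-1)^{j/2}\,\pi^{n/2}\,\frac{\Gamma(\frac j2)}{\Gamma(\frac{n+j}2)},\qquad |\gamma_j|\simeq j^{-n/2};
\end{equation}
see \cite[p.~73]{St}. With $M$ the centered Hardy--Littlewood maximal operator, consider the following three conditions.
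\begin{enumerate}
\item[(i)] $T^\star f(x)\le C\,M(Tf)(x)$ for $f\in L^2(\Rn)$ and $x\in\Rn$.
\item[(ii)] $\|T^\star f\|_2\le C\,\|Tf\|_2$ for $f\in L^2(\Rn)$.
\item[(iii)] $P$ divides every $P_j$ in $\mathbb R[x_1,\dots,x_n]$, and $|m|\ge c\,|P|$ on $\Sp$ for some $c>0$.
\end{enumerate}
Clearly (i) implies (ii).

Inequalities of this kind were first studied by Mateu and Verdera \cite{MV}. Mateu, Orobitg and Verdera \cite{MOV} proved that the three conditions are equivalent when $\Omega\in C^\infty(\Sp)$. They state (iii) as a factorization, which is recovered in Theorem~1(c) below. Smooth odd kernels were treated in \cite{MOPV}. Of the two questions that close \cite{MOV}, the first concerns $L^p$ and weak $L^1$ estimates and was answered, for smooth kernels, by Bosch-Cam\'os, Mateu and Orobitg \cite{BMO}. Later work has concentrated on dimension-free bounds for higher order Riesz transforms; see \cite{KKW,KK} and the references there. The second question asks whether the theorem holds for $\Omega\in C^k(\Sp)$ with some finite $k$. To our knowledge it has remained open, and we answer it here.

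The answer depends on the integer
$$
\nu=\text{the largest order of vanishing of $P$ at a point of $\Sp$}.
$$
One has $1\le\nu\le d$, and $\nu=1$ in the plane. We write $C^s$ and $H^s$ for the H\"older and $L^2$-Sobolev spaces on $\Sp$; for integer $s$, $C^s$ has its usual meaning. Let $A^\sigma$ be the set of operators $\lambda I+V$, where $\lambda$ is real and $V$ is a real even homogeneous singular integral whose kernel, restricted to $\Sp$, belongs to $H^\sigma$. Let $R$ be the higher order Riesz transform with multiplier $P(\xi/|\xi|)$.

\begin{theorem}
\begin{enumerate}
\item[(a)] For every $\Omega$, condition {\rm(ii)} implies {\rm(iii)}.
\item[(b)] If $\Omega\in C^s$ with $s>\nu-1$, then {\rm(ii)} and {\rm(iii)} are equivalent.
\item[(c)] If $\Omega\in H^s$ with $s>\nu+\frac{n-1}2$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent. They hold if and only if $P$ divides every $P_j$ and $T=R\circ U$ with $U$ invertible in the algebra $A^{s-\nu}$.
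\item[(d)] If $n=2$ and $\Omega\in C^s$ with $s>1$, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent.
\end{enumerate}
\end{theorem}

None of the three strict inequalities can be relaxed.

\begin{theorem}
\begin{enumerate}
\item[(a)] Let $n\ge3$ and $\nu\ge2$. There is $\Omega\in C^{\nu-1}$, with this value of $\nu$, which satisfies {\rm(iii)} but not {\rm(ii)}.
\item[(b)] Let $n\ge3$ and $\nu\ge2$, or $n=2$ and $\nu=1$. There is $\Omega\in H^{\nu+\frac{n-1}2}$, with this value of $\nu$, which satisfies {\rm(ii)} and {\rm(iii)} but not {\rm(i)}.
\item[(c)] For $n=2$ there is $\Omega\in C^1$ which satisfies {\rm(ii)} and {\rm(iii)} but not {\rm(i)}.
\end{enumerate}
\end{theorem}

Since $H^{\nu+(n-1)/2}\subset C^t$ for all $t<\nu$, we obtain the answer to Question~2 of \cite{MOV}.

\begin{corollary}
Let $k\ge1$ be an integer. Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent for all $\Omega\in C^k(\Sp)$ if and only if $n=2$ and $k\ge2$.
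\end{corollary}

\begin{remark}
In the negative cases it is already the equivalence of (i) and (ii) that fails. The answer therefore does not depend on how the algebraic condition is phrased for non-smooth kernels.
\end{remark}

\begin{remark}
For $n\ge3$ we find the optimal exponent for (i) on the Sobolev scale, but not on the H\"older scale. Moreover, optimality refers to the class of kernels with given $n$ and $\nu$, not to each individual $P$, and Theorem~2 does not cover $\nu=1$ when $n\ge3$.
\end{remark}

Section~2 contains formulas for the multipliers and an estimate for division by $P$. This is a quantitative form of \cite[Lemma~7]{MOV}, and it is where $\nu$ enters. In sections~3 and~4 we show that (iii) is sufficient for the $L^2$ and the pointwise estimates. In section~4 we keep the basic plan of \cite{MOV}, which is to write the truncated kernel as $T\beta$ with $\beta$ bounded and of integrable decay; the main new point is a bound for $\beta$ with the right power of the frequency. In section~5 we prove necessity, by a short argument based on Bernstein's inequality and the maximum principle which replaces the combinatorial identities of \cite{MOV}. Theorem~2 is proved in section~6. The theorem of \cite{MOV} is not used.

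\section{Multipliers and division by $P$}

We write $B$ for the open unit ball, $d\omega$ for surface measure on $\Sp$, $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, and $\xi=r\theta$ with $r=|\xi|$. Norms of functions defined on $\Sp$ are taken over $\Sp$.

Let $m(\theta,r)$ be the Fourier transform of $K\chi_{\BC}$ at $r\theta$, so that $T^\delta$ has multiplier $m(\theta,\delta r)$. Put
$$
F(\theta,t)=\int_{|\theta\cdot\omega|<t}\Omega(\omega)\,d\omega,\qquad t\ge0.
$$
The function $F$ is continuous, is $O(t^{1/2})$, and vanishes for $t\ge1$. For $0<u\le1$ one has $\int_r^\infty\cos(tu)\frac{dt}t=\int_r^\infty\cos t\,\frac{dt}t+\int_u^1\cos(rt)\frac{dt}t$. Taking $u=|\theta\cdot\omega|$ and integrating against $\Omega$, we get
\begin{equation}\label{mr}
m(\theta,r)=\int_r^\infty\widehat{\Omega\,d\omega}(t\theta)\,\frac{dt}t=\int_0^1F(\theta,t)\cos(rt)\,\frac{dt}t .
\end{equation}
Thus $m(\theta,r)$ is continuous for $r\ge0$, with $m(\theta,0)=m(\theta)=-\int\Omega(\omega)\log|\theta\cdot\omega|\,d\omega$, and
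\begin{equation}\label{G}
G(r\theta):=m(\theta)-m(\theta,r)=\int_\Sp\Omega(\omega)\,\ell(r\theta\cdot\omega)\,d\omega,\qquad \ell(t)=\int_0^t\frac{\cos u-1}u\,du .
\end{equation}
By Plancherel's theorem and continuity, (ii) implies
\begin{equation}\label{nec}
|m(\theta,r)|\le C\,|m(\theta)|,\qquad \theta\in\Sp,\ r\ge0 .
\end{equation}
We shall also use the classical identity, for $j$ even,
\begin{equation}\label{bes}
\widehat{P_j\,d\omega}(r\theta)=(2\pi)^{n/2}(-1)^{j/2}\,r^{1-n/2}J_{j+n/2-1}(r)\,P_j(\theta).
\end{equation}

Fix $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{l\in\mathbb Z}\eta(2^lt)=1$ for $t>0$. Decompose
$$
\Omega=\sum_N\Omega_N,\qquad \Omega_N=\sum_j\eta(j/N)P_j,\qquad N=2,4,8,\dots
$$
A subscript $N$ indicates that $\Omega$ has been replaced by $\Omega_N$, while $P$ is kept fixed. We recall some standard facts \cite[Chapters 2 and 4]{DX}. With $\Delta_\Sp$ the spherical Laplacian,
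$$
\|\Omega_N\|_\infty\le CN^{-s}\|\Omega\|_{C^s},\qquad
\|\Delta_\Sp^{-1}\Omega_N\|_\infty+N^{-1}\|\nabla\Delta_\Sp^{-1}\Omega_N\|_\infty\le CN^{-2}\|\Omega_N\|_\infty .
$$
If the $Q_N$ are polynomials of degree at most $2N$ and $t>0$, then $\sum Q_N$ converges in $H^t$ when $\sum N^{2t}\|Q_N\|_2^2<\infty$, and in $C^t$ when $\sum N^t\|Q_N\|_\infty<\infty$.

\begin{lemma}\label{block}
We have $\|m_N\|_\infty\le CN^{-1}\|\Omega_N\|_\infty$ and, for $0<\ep\le\frac12$,
$$
|F_N(\theta,t)-F_N(\theta,t')|\le CN^{2\ep-1}\,|t-t'|^\ep\,\|\Omega_N\|_\infty .
$$
\end{lemma}

\begin{proof}
Let $h(\omega)=\frac12\log((\theta\cdot\omega)^2+N^{-2})$. Then $\|h-\log|\theta\cdot\omega|\|_1\le C/N$ and $\|\Delta_\Sp h\|_1\le CN$. Since $\int\Omega_Nh=\int\Delta_\Sp^{-1}\Omega_N\,\Delta_\Sp h$, the first estimate follows.

Green's formula on the band $|\theta\cdot\omega|<t$, applied to $\Delta_\Sp^{-1}\Omega_N$, gives $|F_N|\le CN^{-1}\|\Omega_N\|_\infty$. Also $|F_N(\theta,t)-F_N(\theta,t')|\le C|t-t'|^{1/2}\|\Omega_N\|_\infty$, by the measure of the region between two bands. Take a geometric mean of the two bounds.
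\end{proof}

\begin{lemma}\label{div}
There is $C=C(P)$ such that, for every polynomial $Q$ of degree at most $N$, $N\ge1$,
$$
\|Q\|_\infty\le CN^\nu\|PQ\|_\infty,\qquad \|Q\|_2\le CN^\nu\|PQ\|_2,\qquad \|Q\|_1\le CN^{\nu-\frac12}\|PQ\|_2 .
$$
\end{lemma}

\begin{proof}
Let $p\in\{2,\infty\}$, and let $f$ and $q$ be trigonometric polynomials of degrees at most $d$ and $N$. We claim that
\begin{equation}\label{trig}
\|f'q\|_p\le C_d\,N\,\|fq\|_p .
\end{equation}
Write $f(t)=ce^{-idt}\prod_k(e^{it}-z_k)$, with at most $2d$ factors, and let $E$ be the set where $|e^{it}-z_k|<\delta/N$ for some $k$. Then $|E|\le C_d\delta/N$, and off $E$ we have $|f'q|\le C_d\delta^{-1}N|fq|$. The degree of $f'q$ is at most $N+d$. Hence $\|f'q\|_\infty^2\le C_dN\|f'q\|_2^2$ and, by Bernstein's inequality, $|f'q|\ge\frac12\|f'q\|_\infty$ on an interval of length $1/(N+d)$. So for $\delta=\delta(d)$ small, at least half of the $L^p$ norm of $f'q$ is attained off $E$. This proves \eqref{trig}.

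Let $X$ be one of the fields $x_i\partial_k-x_k\partial_i$. Along its orbits polynomials become trigonometric polynomials, with no increase of degree, and $X$ becomes $d/dt$. Integrating \eqref{trig} over the orbits, or taking the supremum, we get $\|(X\tilde P)Q\|_p\le CN\|\tilde PQ\|_p$ for every polynomial $\tilde P$ of degree at most $d$. By iteration,
$$
\|(X_1\cdots X_kP)\,Q\|_p\le CN^k\|PQ\|_p .
$$
These fields span the tangent spaces of $\Sp$. By the definition of $\nu$, the functions $X_1\cdots X_kP$, $0\le k\le\nu$, have no common zero on $\Sp$. The first two inequalities follow.

Near each point of $\Sp$, in suitable coordinates, one of the derivatives $\partial_1^kP$, $k\le\nu$, does not vanish. The one-dimensional sublevel set estimate gives $|\{|P|<\lambda\}|\le C\lambda^{1/\nu}$. Summing over dyadic values of $\lambda$, we get $\int_\Sp(|P|+N^{-\nu})^{-2}\le CN^{2\nu-1}$. Therefore
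$$
\|Q\|_1\le CN^{\nu-\frac12}\,\big\|(|P|+N^{-\nu})Q\big\|_2\le CN^{\nu-\frac12}\|PQ\|_2 .\qedhere
$$
\end{proof}

Suppose that $P$ divides every $P_j$. Then $\mu_N=m_N/P$ is a polynomial of degree at most $2N$, and by \eqref{m} and the two lemmas
\begin{equation}\label{mu}
\|\mu_N\|_\infty\le CN^{\nu-1}\|\Omega_N\|_\infty,\qquad \|\mu_N\|_2\le CN^{\nu-\frac n2}\|\Omega_N\|_2 .
\end{equation}
In particular, if $\sum N^{\nu-1}\|\Omega_N\|_\infty<\infty$, then $m=P\mu$ with $\mu=\sum\mu_N$ continuous. In that case (iii) says that $\mu$ has no zeros.

\section{Proof of the sufficient condition: the $L^2$ estimate}

We begin with a version of the square function argument of Stein and Rubio de Francia \cite{RF}. The multiplier need not be regular in $\theta$.

\begin{lemma}\label{max}
Let $0<\ep\le\frac12$. Let $\kappa(\theta,t)$ be real and continuous on $\Sp\times\mathbb R$, vanish for $t\notin[\frac12,2]$, and satisfy $|\kappa(\theta,t)-\kappa(\theta,t')|\le|t-t'|^\ep$. Put $a(\theta,r)=\int\kappa(\theta,t)\cos(rt)\,dt$, and let $V_\delta$ have multiplier $a(\theta,\delta r)$. Then
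$$
\big\|\sup_{\delta>0}|V_\delta g|\,\big\|_2\le C_\ep\|g\|_2,\qquad \hat g\in L^1\cap L^2 .
$$
\end{lemma}

\begin{proof}
Write $a=a(\theta,0)e^{-r^2}+\sum_{k\in\mathbb Z}a_k$, where $a_k=\eta(2^{-k}r)\,(a-a(\theta,0)e^{-r^2})$. The first term contributes at most $C\,Mg_0$, where $\hat g_0=a(\theta,0)\hat g$. Set
$$
A_k^2=\sup_\theta\int_0^\infty|a_k|^2\,\frac{dr}r,\qquad B_k^2=\sup_\theta\int_0^\infty|r\partial_ra_k|^2\,\frac{dr}r .
$$
For $k<0$ we have $A_k+B_k\le C2^k$. For $k\ge0$, Plancherel's theorem in $t$, applied to the differences of step $2^{-k}$ of $\kappa$ and $t\kappa$, gives
$$
\int_{2^{k-1}}^{2^{k+1}}\big(|a|^2+|\partial_ra|^2\big)\,dr\le C2^{-2k\ep},
$$
so that $A_kB_k\le C2^{-2k\ep}$. If $V_\delta^k$ has multiplier $a_k(\theta,\delta r)$, then
$$
\sup_\delta|V^k_\delta g|^2\le2\int_0^\infty|V^k_\delta g|\,|\delta\partial_\delta V^k_\delta g|\,\frac{d\delta}\delta .
$$
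By Schwarz's inequality and Plancherel's theorem, the integral of the right hand side over $\Rn$ is at most $2A_kB_k\|g\|_2^2$. Finally, $\sum_k(A_kB_k)^{1/2}<\infty$.
\end{proof}

Assume now that $\Omega\in C^s$, $s>\nu-1$, and that (iii) holds. Fix $0<\ep\le\frac12$ with $2\ep<s-\nu+1$. By the Funk--Hecke formula, $F_N(\cdot,t)$ is a linear combination of the $P_j$ with $j<2N$. Hence $\Phi_N=F_N/P$ is a polynomial in $\theta$ of degree at most $2N$. Lemmas~\ref{block} and~\ref{div} give
$$
|\Phi_N(\theta,t)-\Phi_N(\theta,t')|\le CN^{\nu-1+2\ep-s}\,|t-t'|^\ep .
$$
Summing in $N$, we obtain $F=P\Phi$, where $\Phi$ is continuous, is H\"older of order $\ep$ in $t$ uniformly in $\theta$, and vanishes for $t=0$ and for $t\ge1$. By \eqref{mr},
$$
m(\theta,r)=P(\theta)\sum_{l\ge0}\int\kappa_l(\theta,t)\cos(2^{-l}rt)\,dt,\qquad \kappa_l(\theta,t)=\frac{\eta(t)}t\,\Phi(\theta,2^{-l}t).
$$
The H\"older constant of $\kappa_l$ is at most $C2^{-l\ep}$. Applying Lemma~\ref{max} to each term with $g=Rf$, we get
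$$
\|T^\star f\|_2\le C\|Rf\|_2\le C\|Tf\|_2 ,
$$
the last step by $|m|\ge c|P|$. This holds for $\hat f\in L^1\cap L^2$, and then for all $f\in L^2$ by Fatou's lemma. So (iii) implies (ii) in Theorem~1(b).

\section{Proof of the sufficient condition: the pointwise estimate}

Let $U$ be the operator with multiplier $\mu=m/P$, so that $T=R\circ U$. The first lemma reduces (i) to a description of $R^{-1}(K\chi_{\BC})$. It adapts an argument of \cite[section~3]{MOV}, and in particular their use of evenness in \cite[Lemma~5]{MOV}, to H\"older kernels.

\begin{lemma}\label{red}
Let $0<\ep<1$. Assume that $U$ is invertible, with $Ug=\lambda g+\mathrm{p.v.}\,K_U*g$ and $U^{-1}g=\lambda'g+\mathrm{p.v.}\,L*g$, where $K_U$ and $L$ are even, homogeneous of degree $-n$, of integral zero on $\Sp$, and of class $C^\ep$ there. Assume also that for some $p\in C^\ep(\overline B)$ the function
$$
b=p\,\chi_B+K_U\,\chi_{\BC}
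$$
satisfies $P(\theta)\,\hat b(r\theta)=m(\theta,r)$. Then {\rm(i)} holds.
\end{lemma}

\begin{proof}
Put $\beta=U^{-1}b\in L^2$. Then $T\beta=K\chi_{\BC}$, and so $T^1f=\beta*Tf$. By dilation invariance it is enough to prove that
\begin{equation}\label{beta}
|\beta(x)|\le C(1+|x|)^{-n-\ep}\quad\text{a.e.}
\end{equation}

Let first $|x|\le3$. Write $b=h_1+h_2\chi_B$, with $h_1,h_2$ bounded and H\"older on $\Rn$ and $h_1\in L^2$. The functions $L*h_1$ and $L*(h_2\chi_B)-h_2\,(L*\chi_B)$ are bounded, so we only have to bound $L*\chi_B$. Since $L$ is even,
$$
L*\chi_B(x)=\frac12\lim_{\delta\to0}\int_\Sp L(\omega)\int_{\{|t|>\delta,\ x+t\omega\in B\}}\frac{dt}{|t|}\,d\omega .
$$
The two solutions of $|x+t\omega|=1$ have product $|x|^2-1$. If $|x|<1$, the inner integral is $\log((1-|x|^2)/\delta^2)$ for small $\delta$. It does not depend on $\omega$, and so $L*\chi_B(x)=0$. If $|x|^2=1+\rho^2$ with $\rho>0$, the inner integral is
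$$
2\log\max(|x\cdot\omega|,\rho)-2\log\rho+O(1).
$$
The first term is bounded in $L^1(d\omega)$, and the second is annihilated by $L$.

Let now $|x|>3$, and let $\delta_0$ be the Dirac mass. The distribution
$$
u=U\delta_0-b=\lambda\delta_0+\mathrm{p.v.}\,K_U\chi_B-p\,\chi_B
$$
has Fourier transform $G(r\theta)/P(\theta)$. Letting $r\to0$ along a ray on which $P\neq0$, we see that $\langle u,1\rangle=0$. Since $\beta=\delta_0-U^{-1}u$,
$$
\beta(x)=-\int_B\big(K_U(y)-p(y)\big)\big(L(x-y)-L(x)\big)\,dy .
$$
The bound $|L(x-y)-L(x)|\le C|y|^\ep|x|^{-n-\ep}$ completes the proof of \eqref{beta}.
\end{proof}

We next compute $b$ for a single block $\Omega_N$. For a higher order Riesz transform, $b$ is the radial function found in \cite{MOV} and given in closed form in \cite{KKW}. We need a formula that treats all the harmonics of a block together. Let $C_l^\lambda$ denote the Gegenbauer polynomials, and set
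$$
g_j=C_{j-1}^{n/2},\qquad q_j(t)=-\frac1{|\Sp|}\int_0^1u^{n-1}g_j'(ut)\,du .
$$
Then $q_j$ is an even polynomial of degree $j-2$. For the rest of the section we assume that $P$ divides every $P_j$, and we put $Q_j=\eta(j/N)P_j/P$.

\begin{lemma}\label{form}
Define $b_N\in L^2$ by $\hat b_N(r\theta)=m_N(\theta,r)/P(\theta)$. Off $\overline B$ it coincides with the kernel of $U_N$. On $B$ it is the polynomial
\begin{equation}\label{p}
p_N(x)=\sum_j\int_\Sp Q_j(\theta)\,q_j(x\cdot\theta)\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $v=(n+x\cdot\nabla)b_N$ and $\alpha_j=j+\frac n2-1$. Then $\hat v=-r\partial_r\hat b_N$, so by \eqref{mr} and \eqref{bes}
$$
\hat v(\xi)=(2\pi)^{n/2}\sum_j(-1)^{j/2}\,|\xi|^d\,Q_j(\xi)\,\frac{J_{\alpha_j}(|\xi|)}{|\xi|^{\alpha_j}} .
$$
The factor $|\xi|^dQ_j(\xi)$ is a polynomial, and the last factor is a multiple of the Fourier transform of $(1-|x|^2)_+^{j-1}$. Hence $v$ is supported in $\overline B$, and $\hat v(0)=0$. It follows that $\mu_N-\hat b_N=\int_0^1\hat v(t\xi)\,dt/t$ is the Fourier transform of a distribution supported in $\overline B$. This is the first assertion.

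Let $\varphi\in C_c^\infty(B)$. Since $\hat v$ is even,
$$
\langle v,\varphi\rangle=(2\pi)^{-n/2}\sum_j(-1)^{j/2}\int_\Sp Q_j(\theta)\int_0^\infty r^{n/2}J_{\alpha_j}(r)\int\varphi(x)\cos(r\,x\cdot\theta)\,dx\,dr\,d\theta .
$$
For $|t|<1$ and $-\alpha-1<\operatorname{Re}z<-\frac12$, the Weber--Schafheitlin formula \cite[6.699.2]{GR} reads
$$
\int_0^\infty r^zJ_\alpha(r)\cos(rt)\,dr=2^z\,\frac{\Gamma(\frac{\alpha+z+1}2)}{\Gamma(\frac{\alpha-z+1}2)}\ {}_2F_1\Big(\frac{1+z+\alpha}2,\frac{1+z-\alpha}2;\frac12;t^2\Big).
$$
Put $t=x\cdot\theta$ and integrate against $\varphi$, performing the $x$ integration first on the left. Both sides are then analytic for $\operatorname{Re}z>-\alpha-1$, and we may take $z=n/2$. For $\alpha=\alpha_j$ the right hand side becomes
$$
2^{n/2}\frac{\Gamma(\frac{j+n}2)}{\Gamma(\frac j2)}\ {}_2F_1\Big(\frac{j+n}2,1-\frac j2;\frac12;t^2\Big)=(-1)^{\frac j2-1}\,2^{n/2}\,\Gamma\Big(\frac n2+1\Big)\,C_{j-2}^{\frac n2+1}(t).
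$$
Since $g_j'=nC_{j-2}^{n/2+1}$, we find that on $B$
$$
v(x)=-\frac1{|\Sp|}\sum_j\int_\Sp Q_j(\theta)\,g_j'(x\cdot\theta)\,d\theta=(n+x\cdot\nabla)p_N(x).
$$
Thus $b_N-p_N$ is homogeneous of degree $-n$ on $B$. Being square integrable, it vanishes.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{main}
We have
$$
\|p_N\|_{L^\infty(B)}\le CN^{\nu+\frac{n-1}2}\,\log N\,\|\Omega_N\|_2 .
$$
If $n=2$, we also have $\|p_N\|_{L^\infty(B)}\le CN\|\Omega_N\|_\infty$.
\end{lemma}

\begin{proof}
Let $N/2<j<2N$ and $|t|\le1$. The classical bound for Gegenbauer polynomials \cite[(7.33.6)]{Sz} gives
$$
|g_j^{(k)}(t)|\le CN^{\frac n2-1+k}\,(1-t^2+N^{-2})^{-\frac{n+2k}4},\qquad k=0,1,2 .
$$
Now $q_j^{(k)}(t)$ is a constant times $\int_0^1u^{n-1+k}g_j^{(k+1)}(ut)\,du$. We estimate this integral directly when $|t|\le1/N$, and after one integration by parts when $|t|>1/N$. The result is $|q_j^{(k)}|\le CW_k$ for $k=0,1$, where
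$$
W_k(t)=N^{\frac n2-1+k}\,(|t|+N^{-1})^{-1}\,(1-t^2+N^{-2})^{-\frac{n+2k}4}.
$$
Set $Z(\theta,t)=\sum_jq_j(t)Q_j(\theta)$, so that $p_N(x)=\int_\Sp Z(\theta,x\cdot\theta)\,d\theta$, and normalize $\|\Omega_N\|_2=1$. The $P_j$ being orthogonal, $\|P\,\partial_t^kZ(\cdot,t)\|_2\le CW_k(t)$. By Lemma~\ref{div},
\begin{equation}\label{Z}
\|\partial_t^kZ(\cdot,t)\|_1\le CN^{\nu-\frac12}W_k(t),\qquad \|\partial_t^kZ(\cdot,t)\|_2\le CN^\nu W_k(t).
\end{equation}

Fix $x\in B$. Since $Z$ is even in $t$, the set where $|x\cdot\theta|\le\frac12$ contributes to $|p_N(x)|$ at most
$$
\|Z(\cdot,0)\|_1+\int_0^{1/2}\|\partial_tZ(\cdot,t)\|_1\,dt\le CN^{\nu-\frac12}\,N^{\frac n2}\log N .
$$
By symmetry it remains to consider the set where $x\cdot\theta>\frac12$. For $1\le i\le2N$, let $E_i$ be the part of this set on which the angle between $\theta$ and $x$ lies in $[\frac{i-1}N,\frac iN)$. Then $|E_i|\le Ci^{n-2}N^{1-n}$. On $E_i$ the product $x\cdot\theta$ stays in an interval $I_i\subset[\frac12,1]$ of length at most $Ci/N^2$, on which $1-t^2+N^{-2}\ge c(i/N)^2$. By the second inequality in \eqref{Z},
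$$
\Big\|\sup_{t\in I_i}|Z(\cdot,t)|\Big\|_2\le CN^\nu\Big(\sup_{I_i}W_0+\int_{I_i}W_1\Big)\le CN^{\nu+n-1}\,i^{-\frac n2}.
$$
By Schwarz's inequality, $E_i$ contributes at most $CN^{\nu+\frac{n-1}2}/i$. Summing in $i$ proves the first estimate.

Let now $n=2$, and let $\phi$ be the polar angle. After a rotation and a normalization, $P=\sin d\phi$. Put $\phi_l=l\pi/d$ and $e_l=(\cos\phi_l,\sin\phi_l)$. Since $d$ is even,
$$
\frac1{\sin d\phi}=\frac1d\sum_{l=0}^{d-1}(-1)^l\cot(\phi-\phi_l).
$$
Each $P_j$ vanishes at $\phi_l$, so $\eta(j/N)P_j=a_{jl}\sin j(\phi-\phi_l)$. Moreover,
$$
\sin j\phi\,\cot\phi=1+2\cos2\phi+\dots+2\cos(j-2)\phi+\cos j\phi .
$$
This Dirichlet kernel reproduces the $\pi$-periodic trigonometric polynomials of degree at most $j-2$, such as $q_j(x\cdot\theta)$. Hence \eqref{p} becomes
$$
p_N(x)=-\frac1d\sum_{l=0}^{d-1}(-1)^l\int_0^1u\,w_l'(u\,x\cdot e_l)\,du,\qquad w_l=\sum_ja_{jl}\,g_j .
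$$
As $g_j(\cos\alpha)=\sin j\alpha/\sin\alpha$, we have $w_l(\cos\alpha)=\Omega_N(\phi_l+\alpha)/\sin\alpha$. By Bernstein's inequality, both $|w_l|$ on $[-1,1]$ and $|w_l'|$ on $[-\frac12,\frac12]$ are at most $CN\|\Omega_N\|_\infty$. We estimate the integral directly if $|x\cdot e_l|\le\frac12$, and by parts otherwise.
\end{proof}

We can now prove that (iii) implies (i) in Theorem~1(c). Let $\sigma=s-\nu>\frac{n-1}2$. By \eqref{m}, the multipliers of the operators in $A^\sigma$ are the real even functions in $H^{\sigma+n/2}$. This space is an algebra, and it contains the reciprocal of each of its elements without zeros. By \eqref{mu}, $\sum\mu_N$ converges to $\mu$ in $H^{\sigma+n/2}$. Hence (iii) holds exactly when $U$ is invertible in $A^\sigma$, which is the factorization statement.

Assume that this is the case, and let $\ep>0$ be small. By Sobolev's embedding, the kernels of $U$ and $U^{-1}$ are in $C^\ep(\Sp)$, and the kernels of the $U_N$ sum to $K_U$ in that space. The degree of $p_N$ is at most $2N$, so Markov's inequality on the ball gives $\|\nabla p_N\|_{L^\infty(B)}\le CN^2\|p_N\|_{L^\infty(B)}$. Therefore
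$$
\|p_N\|_{C^\ep(\overline B)}\le CN^{2\ep}\|p_N\|_{L^\infty(B)}\le CN^{2\ep+\nu+\frac{n-1}2-s}\log N ,
$$
and $\sum p_N$ converges in $C^\ep(\overline B)$. By Lemma~\ref{form}, $\sum b_N$ converges in $L^2$ to a function $b$ as required in Lemma~\ref{red}, and (i) follows.

In Theorem~1(d), fix $1<t<\min(s,2)$. By \eqref{mu}, $\sum\mu_N$ converges in $C^t$, and (iii) gives $1/\mu\in C^t$. In the plane $\gamma_j=(-1)^{j/2}2\pi/j$. So, up to a constant factor and a rotation by $\pi/2$, the kernel on $\Sp$ is the conjugate function of the derivative of the multiplier. By Privalov's theorem, the kernels of $U$ and $U^{-1}$ are in $C^{t-1}$, and those of the $U_N$ sum to $K_U$ in $C^{t-1}$. Since $\|p_N\|_{L^\infty(B)}\le CN^{1-s}$ by Lemma~\ref{main}, we conclude as before.

\section{Proof of the necessary condition}

We use a division lemma which goes back to Murdoch \cite{Mu}; see \cite[Lemma~2.1]{LM}. \emph{If a real polynomial vanishes on the real zero set of a non-zero homogeneous harmonic polynomial, then it is divisible by that polynomial.} The way we pass from a harmonic function to its leading term is also close to \cite[section~2]{LM}.

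Assume (ii), and fix $\theta\in\Sp$. By \eqref{mr}, $r\mapsto m(\theta,r)$ is an even entire function of exponential type at most $1$. By \eqref{nec} it is bounded on the real axis by $C|m(\theta)|$. Bernstein's inequality gives the same bound for all its derivatives. For even $k\ge2$, \eqref{G} and the Funk--Hecke formula show that
$$
\partial_r^km(\theta,0)=\frac{(-1)^{\frac k2+1}}k\int_\Sp\Omega(\omega)\,(\theta\cdot\omega)^k\,d\omega=\sum_{j\le k}c_{jk}P_j(\theta),\qquad c_{kk}\ne0 .
$$
By induction on $j$,
\begin{equation}\label{Pj}
|P_j(\theta)|\le C_j\,|m(\theta)|,\qquad\theta\in\Sp .
\end{equation}
The case $j=d$ is the inequality in (iii).

Let $h(x)=\sum_j\gamma_jP_j(x)$, $x\in B$. This is the Poisson integral of $m$, so it is continuous up to the boundary. Let $V=\{\theta\in\Sp:m(\theta)>0\}$. At each boundary point of $V$ the function $m$ vanishes, and by \eqref{Pj} so does every $P_j$. Hence $h$ vanishes on the lateral boundary of the open sector $\{t\theta:0<t<1,\ \theta\in V\}$. By the maximum principle, $h\ge0$ in the sector. Therefore
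$$
\gamma_dP(\theta)=\lim_{t\to0}t^{-d}h(t\theta)\ge0,\qquad\theta\in V .
$$
Since $P$ is harmonic and not identically zero, the strong maximum principle shows that $P$ has no zeros in $V$. The same argument applies to the set where $m<0$.

Thus every zero of $P$ on $\Sp$ is a zero of $m$ and so, by \eqref{Pj}, of every $P_j$. By the division lemma, $P$ divides every $P_j$. This proves (a) and completes the proof of Theorem~1.

\section{Examples and questions}

The first two examples come from a single family of kernels. Write $x=(x',x_n)$. Given $n\ge3$ and $\nu\ge2$, let $Y(x')$ be a zonal solid harmonic of degree $\nu$ in $\mathbb R^{n-1}$. Its zeros other than the origin are simple. For $n=2$ we take $\nu=1$ and $Y=x_1$. Put
$$
P=Y\quad(\nu\text{ even}),\qquad P=x_nY\quad(\nu\text{ odd}).
$$
Then $P$ is harmonic and of even degree. Its largest order of vanishing on $\Sp$ is $\nu$, attained at the poles $\pm e_n$.

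Let $\mathcal E$ be the closed subspace of $L^2(\Sp)$ consisting of the functions $Y(\omega')w(\omega_n)$ with $w(-t)=(-1)^\nu w(t)$. Their harmonic components are multiples of
$$
Z_l=Y(\omega')\,\frac{C_l^\lambda(\omega_n)}{C_l^\lambda(1)},\qquad \lambda=\nu+\frac{n-2}2,\qquad l\equiv\nu\pmod2 .
$$
The harmonic $Z_l$ has degree $\nu+l$. All of them are divisible by $P$, and the first is $P$ itself. Let $\mathcal X$ be the Banach space of those $\Omega\in\mathcal E$ for which
$$
\|\Omega\|_{\mathcal X}=\sum_NN^{\nu-1}\|\Omega_N\|_\infty<\infty .
$$
By Bernstein's inequality, $\mathcal X\subset C^{\nu-1}$. By \eqref{mu}, if $\Theta\in\mathcal X$ and $\delta$ is small, then
\begin{equation}\label{pert}
\Omega=P+\delta\,\Theta
\end{equation}
has a non-zero multiple of $P$ as its first harmonic, and $m/P$ is continuous and without zeros. So $\Omega$ satisfies (iii), and $|m|\le C|Y|$.

\begin{example}
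We prove Theorem~2(a). For $\Omega\in\mathcal E$ and $r>0$ define
$$
\Lambda_r(\Omega)=\int_\Sp\Omega(\omega)\,Y(\omega')\,r^\nu\ell^{(\nu)}(r\omega_n)\,d\omega .
$$
Fix a unit vector $z\in\mathbb R^{n-1}$ with $Y(z)\ne0$, and put $\theta=(\tau z,\sqrt{1-\tau^2})$ in \eqref{G}. Expand $\ell(r\theta\cdot\omega)$ in powers of $r\tau\,z\cdot\omega'$. The powers below the $\nu$-th are orthogonal to $Y$, and the Funk--Hecke formula on $S^{n-2}$ gives
$$
\lim_{\tau\to0}\frac{G(r\theta)}{Y(\tau z)}=c\,\Lambda_r(\Omega),\qquad c\neq0 .
$$
By \eqref{nec}, if a kernel \eqref{pert} satisfies (ii), then $\sup_r|\Lambda_r(\Omega)|<\infty$.

The functionals $\Lambda_r$ are continuous on $\mathcal X$, and we claim that their norms are unbounded. Let $\chi\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Let $\Theta^r\in\mathcal E$ correspond to
$$
w(t)=r^{1-\nu}\chi(rt)\cos\big(rt+\tfrac{(\nu-1)\pi}2\big),\qquad t\ge0 .
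$$
For $r\ge1$ we have $\|\Theta^r\|_\infty\le Cr^{1-\nu}$ and $\|\Theta^r\|_{C^\nu}\le Cr$. Since $\nu\ge2$,
$$
\|\Theta^r\|_{\mathcal X}\le C\sum_NN^{\nu-1}\min(r^{1-\nu},rN^{-\nu})\le C .
$$
On the other hand, for $t\ge1/r$,
$$
r^\nu\ell^{(\nu)}(rt)=\frac{d^{\nu-1}}{dt^{\nu-1}}\,\frac{\cos rt-1}t=\frac{r^{\nu-1}}t\cos\big(rt+\tfrac{(\nu-1)\pi}2\big)+O\Big(\frac{r^{\nu-2}}{t^2}\Big).
$$
Therefore
$$
\Lambda_r(\Theta^r)=c\int_0^1\chi(rt)\cos^2\big(rt+\tfrac{(\nu-1)\pi}2\big)(1-t^2)^{\nu+\frac{n-3}2}\,\frac{dt}t+O(1)\ge c'\log r-C ,
$$
which proves the claim. By the Banach--Steinhaus theorem, $\sup_r|\Lambda_r(\Theta)|=\infty$ for some $\Theta\in\mathcal X$. Then $\Lambda_r(P+\delta\Theta)$ is bounded in $r$ for at most one value of $\delta$. For any other small $\delta$, the kernel \eqref{pert} is in $C^{\nu-1}$ and satisfies (iii) but not (ii).
\end{example}

The next example rests on a further necessary condition for the pointwise inequality.

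\begin{lemma}\label{jump}
If $\Omega\in H^1$ is continuous and {\rm(i)} holds, then $|\Omega|\le C|m|$ on $\Sp$.
\end{lemma}

\begin{proof}
For $\alpha\ge0$ and $r>0$ one has the uniform estimate \cite{Kr}
$$
\Big|J_\alpha(r)-\sqrt{\tfrac2{\pi r}}\cos\big(r-\tfrac{\alpha\pi}2-\tfrac\pi4\big)\Big|\le C(1+\alpha^2)\,r^{-3/2}.
$$
By \eqref{bes}, it follows that for even $\psi\in H^2$
$$
\big\|\widehat{\psi\,d\omega}(r\,\cdot)-c_nr^{-\frac{n-1}2}\cos\big(r-\tfrac{(n-1)\pi}4\big)\,\psi\big\|_2\le Cr^{-\frac{n+1}2}\|\psi\|_{H^2}.
$$
Let $\varphi\in C^\infty(\Sp)$ be even. Since $m\in H^2$, we may apply this to $\varphi$ and to $m\varphi$, and we obtain
$$
T(\varphi\,d\omega)=m\varphi\,d\omega+e,\qquad e\in L^2(\Rn).
$$
On $B$ the function $e=K*(\varphi\,d\omega)$ is continuous.

Take an odd $h\in C_c^\infty(-1,1)$ with $\int_0^1h=1$. Put $h_\delta(\rho)=\delta^{-1}h((\rho-1)/\delta)$ and $f_\delta(\rho\omega)=h_\delta(\rho)\rho^{1-n}\varphi(\omega)$. Since $T$ commutes with dilations,
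$$
Tf_\delta(\rho\omega)=h_\delta(\rho)\rho^{1-n}\,m(\omega)\varphi(\omega)+e_\delta(\rho\omega),\qquad e_\delta(x)=\int h_\delta(t)\,t^{-n}e(x/t)\,dt .
$$
As $\int h_\delta=0$, we have $e_\delta\to0$ in $L^2$ and uniformly on $|x|\le\frac12$ when $\delta\to0$. Hence $Me_\delta(0)\to0$, and $\limsup M(Tf_\delta)(0)\le C\int|m\varphi|$. But $T^1f_\delta(0)\to\int\Omega\varphi$. So (i) gives $|\int\Omega\varphi|\le C\int|m\varphi|$ for all even $\varphi$, and the lemma follows.
\end{proof}

\begin{example}
We prove Theorem~2(b). Let $s=\nu+\frac{n-1}2=\lambda+\frac12$. The norms of the Gegenbauer polynomials give $\|Z_l\|_2^2\simeq l^{-2\lambda}$ for $l\ge1$, and so
$$
\Big\|\sum_{l\ge1}a_lZ_l\Big\|_{H^s}^2\simeq\sum_{l\ge1}l\,a_l^2 .
$$
Suppose that $\Theta/Y$ were bounded for every $\Theta\in\mathcal E\cap H^s$. The closed graph theorem would give $\|\Theta/Y\|_\infty\le C\|\Theta\|_{H^s}$. Evaluating at the pole $e_n$, we would get $\sum a_l\le C(\sum l\,a_l^2)^{1/2}$ for all finite sums over $l\equiv\nu\pmod2$, which is false.

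So there is $\Theta\in\mathcal E\cap H^s$ with $\Theta/Y$ unbounded. It belongs to $C^t$ for every $t<\nu$, and hence to $\mathcal X$. The kernel \eqref{pert} satisfies (iii), and therefore (ii) by Theorem~1(b). Since $|m|\le C|Y|$, the quotient $\Omega/m$ is unbounded, and (i) fails by Lemma~\ref{jump}.
\end{example}

\begin{example}
We prove Theorem~2(c). Let $\zeta\ne0$ be a smooth, real, even function of integral zero, compactly supported in $1<|t|<2$. With $\delta>0$ small, set
$$
h(t)=\sum_{k\ge2}\frac{(-1)^k}k\,2^{-k}\zeta(2^kt),\qquad m(\phi)=\frac{\sin2\phi}{1+\delta h(\tan\phi)} ,
$$
and define $\Omega$ by \eqref{m}. The function $m$ is odd and $\pi$-periodic, so each $P_j$ is a multiple of $\sin j\phi$ with $j$ even. Also $\int m\sin2\phi>0$. Thus (iii) holds, and we may take $P=\sin2\phi$ and $1/\mu=1+\delta h(\xi_2/\xi_1)$.

To see that $\Omega\in C^1$, we must check that the conjugate function of $m''$ is continuous. By periodicity, only the point $\phi=0$ is in question. Since $|h^{(l)}(t)|\le C_l|t|^{1-l}$, near that point $m=\sin2\phi-2\delta\phi\,h(\phi)+E$, with $|E^{(l)}(\phi)|\le C|\phi|^{3-l}$ for $l\le3$. So $E''$ is Lipschitz and is harmless. The Hilbert transform of $(\phi\,h(\phi))''$ is
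$$
\sum_{k\ge2}\frac{(-1)^k}k\,\zeta_1(2^k\phi),
$$
where $\zeta_1$ is the Hilbert transform of $(t\zeta(t))''$. The function $\zeta_1$ is continuous and of bounded variation on the line, so the series converges uniformly by Abel's test. Hence $\Omega\in C^1$, and (ii) holds by Theorem~1(b).

We now show that (i) fails. The function $G$ in \eqref{G} is real analytic and odd in each variable, and its leading term is a non-zero multiple of $\xi_1\xi_2$. Hence $u(\xi)=G(\xi)/P(\xi/|\xi|)$ is smooth and non-zero near $(\rho,0)$, for some small $\rho>0$. Let $\chi\ge0$ be a smooth bump of integral $1$ supported very close to $\rho$. For large $k$ define a Schwartz function $f_k$ by
$$
\widehat{Tf_k}(\xi)=4^k\,\chi(\xi_1)\,\zeta(2^k\xi_2/\rho)/u(\xi).
$$
This is legitimate because $m$ is smooth and non-zero on the support of the right hand side. We have
\begin{align*}
(2\pi)^2\big(Tf_k(0)-T^1f_k(0)\big)&=4^k\int\chi(\xi_1)\,\zeta(2^k\xi_2/\rho)\,\big(1+\delta h(\xi_2/\xi_1)\big)\,d\xi\\
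&=\frac{(-1)^k}k\,\delta\rho\iint\chi(\xi_1)\,\zeta(t)\,\zeta(\rho t/\xi_1)\,dt\,d\xi_1 ,
\end{align*}
because $\int\zeta=0$ and only the $k$-th term of $h$ meets the support. The last integral is close to $\int\zeta^2$, and so it is positive.

On the other hand, $Tf_k$ is the convolution of a fixed Schwartz function with $2^k\check\chi(x_1)\,\check\zeta(2^{-k}\rho x_2)$, and $|\check\zeta(t)|\le C\min(t^2,1)$. Therefore
$$
\sum_k|Tf_k(x)|\le C\,(1+|x_2|)\,(1+|x_1|)^{-2}.
$$
The right hand side has bounded averages over the discs centered at $0$. If (i) held, we could apply it to the real and imaginary parts of the partial sums of $\sum(-1)^kf_k$ and conclude that $\sum1/k<\infty$.
\end{example}

The proof of Theorem~2 is complete. Two questions remain.

\begin{question}
Let $n\ge3$ and $\nu\ge2$. The infimum of the $s$ such that (iii) implies (i) for all $\Omega\in C^s$ lies between $\nu$ and $\nu+\frac{n-1}2$, by Example~2 and Theorem~1(c). Is it equal to $\nu$, as it is in the plane?
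\end{question}

\begin{question}
What are the optimal exponents for an individual $P$? If the harmonic multiples of $P$ form a finite dimensional space, then (iii) forces $\Omega$ to be a polynomial, and no smoothness hypothesis is needed. A complete answer would thus seem to require knowing which harmonic polynomials have harmonic multiples of arbitrarily high degree.
\end{question}

\begin{thebibliography}{MOPV}

\bibitem[BMO]{BMO} A. Bosch-Cam\'os, J. Mateu and J. Orobitg, \emph{$L^p$ estimates for the maximal singular integral in terms of the singular integral}, J. Anal. Math. 126 (2015), 287--306.

\bibitem[DX]{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem[GR]{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[Kr]{Kr} I. Krasikov, \emph{Some asymptotics for the Bessel functions with an explicit error term}, arXiv:1107.2007.

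\bibitem[KK]{KK} M. Kucharski and M. Kwa\'snicki, \emph{Shorter proof of dimension-free $L^p$ estimates for maximal Riesz transforms}, arXiv:2609.11537.

\bibitem[KKW]{KKW} M. Kucharski, M. Kwa\'snicki and B. Wr\'obel, \emph{On the dimension-free control of higher order truncated Riesz transforms by higher order Riesz transforms}, arXiv:2507.17510.

\bibitem[LM]{LM} A. Logunov and E. Malinnikova, \emph{On ratios of harmonic functions}, Adv. Math. 274 (2015), 241--262.

\bibitem[MOPV]{MOPV} J. Mateu, J. Orobitg, C. P\'erez and J. Verdera, \emph{New estimates for the maximal singular integral}, Int. Math. Res. Not. (2010), 3658--3722.

\bibitem[MOV]{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Estimates for the maximal singular integral in terms of the singular integral: the case of even kernels}, Ann. of Math. 174 (2011), 1429--1483.

\bibitem[MV]{MV} J. Mateu and J. Verdera, \emph{$L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform}, Math. Res. Lett. 13 (2006), 957--966.

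\bibitem[Mu]{Mu} B. H. Murdoch, \emph{A theorem on harmonic functions}, J. London Math. Soc. 39 (1964), 581--588.

\bibitem[RF]{RF} J. L. Rubio de Francia, \emph{Maximal functions and Fourier transforms}, Duke Math. J. 53 (1986), 395--404.

\bibitem[St]{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.

\end{thebibliography}

\end{document}
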